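\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PGL}{\operatorname{PGL}}

\title[Root numbers and prescribed torsion]{Variation of the root number for elliptic curves with prescribed torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E/\Q(t)$ be a non-isotrivial elliptic curve. It is conjectured that each of the root numbers $+1$ and $-1$ occurs for infinitely many rational fibers of $\E$. Helfgott and Desjardins deduced this from Chowla's conjecture and the squarefree conjecture for binary forms. We prove it unconditionally for a class of curves that have a multiplicative place of degree $3$ and arbitrarily many multiplicative places of degree $1$. This class contains the universal curves over $X_1(7)$ and $X_1(9)$. We deduce that, for each of the fifteen groups in Mazur's theorem, both root numbers occur infinitely often among the elliptic curves over $\Q$ with that torsion subgroup.
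\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve and let $w(E)\in\{\pm1\}$ be its root number, i.e., the sign in the functional equation of $L(E,s)$. This sign gives the parity of the analytic rank of $E/\Q$. By a theorem of T. and V. Dokchitser \cite[Theorem 1.4]{DD1}, it also gives the parity of the corank of the $p^\infty$-Selmer group for every prime $p$.

Now let $\E/\Q(t)$ be an elliptic curve. We identify the places of $\Q(t)$ that are trivial on $\Q$ with the closed points of $\PP^1_\Q$. If $s\in\PP^1(\Q)$ is a place of good reduction, then the fiber $\E_s$ is an elliptic curve over $\Q$. For $\eta=\pm1$, let $N_\eta(\E,H)$ be the number of such $s$ of height at most $H$ with $w(\E_s)=\eta$. Here the height of $(a:b)$, for coprime integers $a,b$, is $\max(|a|,|b|)$. The study of these numbers goes back to Rohrlich \cite{Roh} and Manduchi \cite{Man}, and the following is expected (see \cite{Hel1}, \cite{CCH}, and \cite{Des}).

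\begin{conjecture}\label{conj}
If the $j$-invariant of $\E/\Q(t)$ is not constant, then $N_\eta(\E,H)\to\infty$ as $H\to\infty$, for both $\eta=1$ and $\eta=-1$.
\end{conjecture}

The main obstacle is the parity problem of sieve theory. Let $M$ be the squarefree binary form that vanishes at the multiplicative places of $\E$, and let $\lambda$ be the Liouville function, with $\lambda(-n)=\lambda(n)$. The root number of the fiber at $(a:b)$ is essentially $\lambda(M(a,b))$. Helfgott \cite{Hel1} and Desjardins \cite{Des} showed that Conjecture \ref{conj} follows from the squarefree conjecture together with Chowla's conjecture that $\lambda(M(a,b))$ has mean zero.

Chowla's conjecture is known when $\deg M\le 3$, by work of Helfgott (see \cite{Hel2} and \cite{Hel3}), and when $M$ is a product of linear forms, by work of Green, Tao, and Ziegler (see \cite{GT1}, \cite{GT2}, and \cite{GTZ}). These are the cases allowed in the unconditional results of Desjardins \cite[Theorems 1.2 and 1.3]{Des}. Frantzikinakis and Host \cite{FH} have also treated a product of linear forms and one quadratic form of a certain type, and Achenjang and Woo \cite{AW} have recently obtained simultaneous prime values of linear forms and one definite quadratic form.

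These results leave out some of the most classical families. The curves with a rational point of order $7$ are parametrized by $X_1(7)$, and those with a rational point of order $9$ by $X_1(9)$. The corresponding forms are
\begin{align*}
M_7&=ab(a-b)(a^3-8a^2b+5ab^2+b^3),\\
M_9&=ab(a-b)(a^2-ab+b^2)(a^3-6a^2b+3ab^2+b^3).
\end{align*}
To our knowledge, it had not been ruled out in either family that all but finitely many curves have the same root number. We settle this question for every torsion subgroup.

\begin{theorem}\label{thmtorsion}
Let $G$ be one of the fifteen groups that occur as the torsion subgroup of an elliptic curve over $\Q$, and let $\eta=\pm1$. Then there are infinitely many elliptic curves $E/\Q$, with pairwise distinct $j$-invariants, such that $E(\Q)_{\rm tors}\cong G$ and $w(E)=\eta$.
\end{theorem}

The fifteen groups were determined by Mazur \cite[Theorem (8)]{Maz}. We sort them according to the degrees of the cusps of the corresponding modular curves. The essential cases are $\Z/7\Z$ and $\Z/9\Z$, which are the only ones with a cusp of degree $3$. They follow from the next theorem, in which torsion plays no role.

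\begin{theorem}\label{thmcubic}
Let $\E/\Q(t)$ be an elliptic curve whose additive places, if any, have degree at most $3$. Assume that the multiplicative places of $\E$ consist of
\begin{enumerate}
\item[(a)] any positive number of places of degree $1$,
\item[(b)] at most one place of degree $2$, and
\item[(c)] one place of degree $3$.
\end{enumerate}
Then $N_\eta(\E,H)\gg H$ as $H\to\infty$, for both $\eta=1$ and $\eta=-1$. In particular, Conjecture \ref{conj} holds for $\E$.
\end{theorem}

\begin{remark}
The total number of fibers of height at most $H$ is of order $H^2$, and each sign is expected to occur for half of them. We do not prove this, nor do we prove Chowla's conjecture for $M_7$ or $M_9$. Conjecture \ref{conj} remains open in general.
\end{remark}

Our proof uses no cancellation in the values of $\lambda$ at a quadratic or cubic form. Instead we construct rational functions $\varphi_1,\dots,\varphi_m$ of degree at most $2$ such that every non-linear factor of $\prod_i M\circ\varphi_i$ has even multiplicity, while some linear factor has odd multiplicity. The product of the root numbers of the fibers at $\varphi_1(s),\dots,\varphi_m(s)$ is then governed by linear forms alone, and so it takes both signs.

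Polynomial identities have been used before to produce sign changes of $\lambda$ in one variable. The closest instance is due to Ter\"av\"ainen \cite[Theorem 2.2]{Ter}, who reduces certain reducible cubic polynomials to products of linear ones through the multiplicativity of quadratic norms. Our identities have two sources. Quadratic factors are removed using the amenability of the affine group, by the counting argument with which Tamari \cite{Tam} established the Ore condition. The cubic factor is removed using a conic that comes from duplication on the Jacobian of a curve of genus $2$.

In Section \ref{sec2} we reduce the variation of the root number to a problem about divisors modulo $2$ on $\PP^1$. Section \ref{sec3} solves this problem for points of degree at most $2$. Section \ref{sec4} treats a point of degree $3$ and contains the proof of Theorem \ref{thmcubic}; Example \ref{ex7} makes the construction explicit for $X_1(7)$. Theorem \ref{thmtorsion} is proved in Section \ref{sec5}.

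\section{Products of root numbers}\label{sec2}

Every closed point of $\PP^1_\Q$ is the zero locus of a primitive irreducible form in $\Z[a,b]$, which is unique up to sign. For an elliptic curve $\E/\Q(t)$, let $B_\E$ be the product of these forms over the bad places of $\E$, and let $M_\E$ be their product over the multiplicative places. Let $D_\E$ be the divisor of $M_\E$, i.e., the sum of the multiplicative places.

For divisors on $\PP^1_\Q$ we write $D\equiv D'$ if all the coefficients of $D-D'$ are even. We call $D$ \emph{linear} if it is congruent to a non-empty sum of distinct points of degree $1$.

The only analytic results that we need are the following.

\begin{theorem}\label{analytic}\leavevmode
\begin{enumerate}
\item[(i)] \textup{(Green, Tao, and Ziegler).} Let $L$ be a non-empty product of pairwise non-proportional linear forms in $\Z[a,b]$. Let $\mathcal A$ be a coset of $N\Z^2$ in $\Z^2$, with $N\geq 1$, and let $\mathcal R\subset\mathbb R^2$ be a closed square on which $L$ does not vanish. Then
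$$\sum_{\mathbf v\in\mathcal A\cap H\mathcal R}\lambda(L(\mathbf v))=o(H^2).$$
\item[(ii)] \textup{(Greaves).} Let $B\in\Z[a,b]$ be a primitive squarefree form whose irreducible factors have degree at most $6$. Then
$$\lim_{Y\to\infty}\limsup_{H\to\infty}\frac{\#\{\mathbf v\in\Z^2\cap[-H,H]^2: p^2\mid B(\mathbf v)\text{ for some prime }p>Y\}}{H^2}=0.$$
\end{enumerate}
\end{theorem}

Part (i) is \cite[Proposition 9.1]{GT1}, which is unconditional by \cite{GT2} and \cite{GTZ}. For Part (ii) see \cite{Gre}, or \cite[Theorem 2.4 and Proposition 2.5]{Des}.

We also need some facts about local root numbers. For $E/\Q$ we have $w(E)=-\prod_p w_p(E)$, and $w_p(E)=1$ at primes of good reduction. Let $p\ge5$ and let $y^2=x^3+A_4x+A_6$ be a minimal equation at $p$. By \cite[Propositions 2 and 3]{Roh} (see also \cite[Proposition 3.1]{Des}),
\begin{equation}\label{localroot}
w_p(E)=\begin{cases}-\left(\frac{6A_6}{p}\right)&\text{if the reduction is multiplicative,}\\[2pt]
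\left(\frac{\delta}{p}\right)&\text{if the reduction is additive,}\end{cases}
\end{equation}
where $\delta\in\{-1,-2,-3\}$ depends only on the Kodaira type. For every prime $p$, including $2$ and $3$, the number $w_p(E)$ is a locally constant function of the coefficients of a non-singular Weierstrass equation over $\Q_p$ (see \cite[Section 3]{DD2} and \cite[Lemma 3.2]{Des}).

The next proposition is a version of the root number formulas of \cite{Man}, \cite{Hel1}, and \cite{Des}. We include a proof of the exact statement that we use. For a finite set of primes $S$, put
$$\Omega_S(\E)=\prod_{p\in S\cup\{\infty\}}\{\mathbf v\in\Q_p^2: B_\E(\mathbf v)\ne0\},\qquad\text{where }\Q_\infty=\mathbb R.$$

\begin{proposition}\label{formula}
Let $\E/\Q(t)$ be an elliptic curve with a multiplicative place. There is a finite set of primes $S_\E$ with the following property. For every finite set of primes $S\supseteq S_\E$ there is a locally constant function $\epsilon:\Omega_S(\E)\to\{\pm1\}$ such that
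$$w(\E_{(a:b)})=\epsilon(a,b)\,\lambda(M_\E(a,b))$$
for all coprime integers $a,b$ for which $p^2\nmid B_\E(a,b)$ for every prime $p\notin S$.
\end{proposition}

\begin{proof}
Choose an equation $y^2=x^3+A_4(a,b)x+A_6(a,b)$ for $\E$ that is minimal at every closed point of $\PP^1_\Q$, where $A_4$ and $A_6$ are integral forms of degrees $4k$ and $6k$. Let $\Delta$ be its discriminant. As $\E$ has a multiplicative place, $A_4A_6\neq0$.

Let $P$ be an irreducible factor of $B_\E$ and let $K$ be the residue field of the corresponding point. Choose a zero $(\theta_1:\theta_2)$ of $P$ with $\theta_1,\theta_2\in\mathcal O_K$, and put $\ell_P(a,b)=\theta_2a-\theta_1b$. Then $N_{K/\Q}(\ell_P)=c_PP$ for some $c_P\in\Q^\times$. If $P$ is multiplicative, put $\delta_P=6A_6(\theta_1,\theta_2)\in K^\times$. If $P$ is additive, let $\delta_P$ be the number $\delta$ attached to its Kodaira type in \eqref{localroot}.

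Let $S_\E$ contain $2$, $3$, and the primes dividing the content of $A_4A_6\Delta$ or the resultant of two non-proportional primitive irreducible factors of $A_4A_6\Delta$. Enlarge it so that, for every $P$, the elements $c_P,\delta_P$ and the ideal $(\theta_1,\theta_2)$ are units away from $S_\E$.

Let $S$ and $(a,b)$ be as in the statement and let $p\notin S$. If $p\nmid B_\E(a,b)$, then the fiber has good reduction at $p$. Otherwise $p$ exactly divides $P(a,b)$ for one $P$ as above, and it divides the value of no other irreducible factor of $A_4A_6\Delta$. The valuations at $p$ of $A_4(a,b)$, $A_6(a,b)$, and $\Delta(a,b)$ are therefore the multiplicities of $P$ in $A_4$, $A_6$, and $\Delta$. Hence the equation of the fiber is minimal at $p$, and its Kodaira type is that of $\E$ at $P$.

For such a prime $p$ the norm of $\ell_P(a,b)$ has valuation $1$. So exactly one prime $\mathfrak p$ of $K$ above $p$ divides $\ell_P(a,b)$. It does so to the first power, and its residue field is $\mathbb F_p$. Modulo $\mathfrak p$ the vector $(a,b)$ is a non-zero multiple of $(\theta_1,\theta_2)$, and $A_6$ has even degree. Thus, in both cases of \eqref{localroot}, the Legendre symbol is equal to the quadratic Hilbert symbol $(\delta_P,\ell_P(a,b))_{\mathfrak p}$.

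This Hilbert symbol is trivial at the primes of $K$ away from $S$ that do not divide $\ell_P(a,b)$. By Hilbert reciprocity, the product of the Legendre symbols over all $p\notin S$ dividing $P(a,b)$ is
$$\epsilon_P(a,b):=\prod_{v}(\delta_P,\ell_P(a,b))_v,$$
where $v$ runs over the places of $K$ above $S\cup\{\infty\}$. Finally, the minus sign in \eqref{localroot} appears once for each $p\notin S$ dividing $M_\E(a,b)$. The formula therefore holds with
$$\epsilon(a,b)=-\prod_P\epsilon_P(a,b)\prod_{p\in S}(-1)^{\ord_pM_\E(a,b)}\,w_p(\E_{(a:b)}),$$
and each factor defines a locally constant function on $\Omega_S(\E)$.
\end{proof}

\begin{proposition}\label{criterion}
Let $\E/\Q(t)$ be an elliptic curve. Let $\varphi_1,\dots,\varphi_m:\PP^1_\Q\to\PP^1_\Q$ be non-constant maps of degree at most $d$ that are unramified above the bad places of $\E$. Assume that
\begin{enumerate}
\item[(a)] every closed point that some $\varphi_i$ maps to a bad place has degree at most $6$, and
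\item[(b)] the divisor $\varphi_1^*D_\E+\dots+\varphi_m^*D_\E$ is linear.
\end{enumerate}
Then $N_\eta(\E,H)\gg H^{2/d}$ for both $\eta=1$ and $\eta=-1$.
\end{proposition}

\begin{proof}
Let $\E_i$ be the base change of $\E$ along $\varphi_i$, so that its fiber at $s$ is $\E_{\varphi_i(s)}$. Unramified base change preserves reduction types, so $D_{\E_i}=\varphi_i^*D_\E$, and this divisor is non-zero by (b). By (b) and Gauss's lemma,
$$M_{\E_1}\cdots M_{\E_m}=\pm LF^2,$$
where $F\in\Z[a,b]$ and $L$ is as in Part (i) of Theorem \ref{analytic}. Let $B$ be the product of the distinct irreducible factors of $ab\,B_{\E_1}\cdots B_{\E_m}$. By (a), Part (ii) of Theorem \ref{analytic} applies to $B$.

Since $B$ is squarefree, there is a constant $c$ such that, for every prime $p$, the congruence $B(\mathbf v)\equiv0\pmod{p^2}$ has at most $cp^2$ solutions in $(\Z/p^2\Z)^2$. Choose a finite set of primes $S$ that contains every $S_{\E_i}$ and satisfies $\sum_{p\notin S}cp^{-2}<1/8$. Let $\epsilon_i$ be the function that Proposition \ref{formula} attaches to $\E_i$ and $S$.

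Fix a primitive vector $\mathbf v_0\in\Z^2$ with $B(\mathbf v_0)\ne0$, and a closed square $\mathcal R$ centered at $\mathbf v_0$ on which $B$ does not vanish. The cone $\bigcup_{H>0}H\mathcal R$ is connected and the $\epsilon_i$ are locally constant. Hence there is a positive integer $N$, whose prime divisors are exactly the primes in $S$, such that $\epsilon_1\cdots\epsilon_m$ takes a single value $\epsilon_0$ on all the sets
$$\mathcal A(H)=(\mathbf v_0+N\Z^2)\cap H\mathcal R.$$
We have $|\mathcal A(H)|\sim\kappa H^2$ for some $\kappa>0$.

Call $\mathbf v\in\mathcal A(H)$ exceptional if $p^2\mid B(\mathbf v)$ for some $p\notin S$. For any fixed $Y$, the Chinese remainder theorem shows that the primes $p\le Y$ account for at most $(1/8+o(1))|\mathcal A(H)|$ exceptional vectors. If $Y$ is large enough, then Part (ii) of Theorem \ref{analytic} gives the same bound for the primes $p>Y$.

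Suppose that $\mathbf v=(a,b)\in\mathcal A(H)$ is not exceptional. No prime in $S$ divides both $a$ and $b$, because $\mathbf v\equiv\mathbf v_0\pmod N$. No other prime does either, because $ab\mid B(\mathbf v)$. Writing $s=(a:b)$, we obtain from Proposition \ref{formula} that
$$\prod_{i=1}^m w(\E_{\varphi_i(s)})=\epsilon_0\,\lambda(L(\mathbf v)).$$
By Part (i) of Theorem \ref{analytic}, the right-hand side takes each sign for $(1/2+o(1))|\mathcal A(H)|$ vectors in $\mathcal A(H)$. At least $(1/4+o(1))|\mathcal A(H)|$ of these are not exceptional.

Consequently, there are $\gg H^2$ points $s$ of height $O(H)$ for which the product on the left is different from $(-\eta)^m$. For each of them we have $w(\E_{\varphi_i(s)})=\eta$ for some $i$. The point $\varphi_i(s)$ has height $O(H^d)$, and a given point arises from at most $dm$ pairs $(i,s)$. The proposition follows.
\end{proof}

\section{Case of places of degree at most $2$}\label{sec3}

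In this section we cancel any number of points of degree $2$ using only maps of degree $1$. The reason that this is possible is that the affine group permutes transitively the points with a given quadratic residue field. If we move a divisor with $n$ quadratic points by $n+1$ different M\"obius transformations, then its quadratic points stay in at most $n$ affine orbits. Amenability turns this excess into a relation modulo $2$. It remains to make sure that the rational points do not cancel as well.

\begin{proposition}\label{quadratic}
Let $Z$ be a divisor on $\PP^1_\Q$. Assume that every point with odd coefficient in $Z$ has degree at most $2$, and that at least one such point has degree $1$. Then there exist $\gamma_1,\dots,\gamma_m\in\PGL_2(\Q)$ such that $\gamma_1^*Z+\dots+\gamma_m^*Z$ is linear.
\end{proposition}

\begin{proof}
Since $(\gamma^{-1})^*Z=\gamma(Z)$, we may work with images instead of pullbacks. After reducing the coefficients modulo $2$ and changing the coordinate, we may assume that $Z$ is the sum of distinct rational points $c_1,\dots,c_r\in\Q$, with $r\ge1$, and distinct quadratic points $x_1,\dots,x_n$. If $n=0$ there is nothing to prove, so let $n\ge1$. Write the monic minimal polynomial of $x_i$ as $Q_i(z)=(z-a_i)^2-d_i$, where $a_i,d_i\in\Q$ and $d_i$ is not a square.

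Let $t_0,\dots,t_n,k_1,\dots,k_n$ be independent variables, and let $R$ be the $\Q$-algebra generated by all the $t_j$, $k_i^{\pm1}$, and $Q_i(t_j)^{-1}$. For $1\le i\le n$ and $0\le j\le n$ put
$$\tau_j(z)=\frac1{t_j-z}\qquad\text{and}\qquad\beta_{ij}(z)=\frac{k_iz+t_j-a_i}{Q_i(t_j)}.$$
Then
\begin{equation}\label{orbit}
\tau_j\big(a_i\pm\sqrt{d_i}\big)=\frac{t_j-a_i\pm\sqrt{d_i}}{Q_i(t_j)}=\beta_{ij}\big(\pm\sqrt{d_i}/k_i\big).
\end{equation}
Let $\Gamma$ be the group of affine transformations generated by the $\beta_{ij}$. Every element of $\Gamma$ has the form $z\mapsto yz+h$, with
\begin{equation}\label{shape}
h\in R\qquad\text{and}\qquad y=\prod_{i,j}\big(k_i/Q_i(t_j)\big)^{e_{ij}},\quad e_{ij}\in\Z.
\end{equation}

\begin{claim}\label{distinct}
The elements $\beta(\tau_j(c_l))$ of the fraction field of $R$, for $\beta\in\Gamma$, $0\le j\le n$, and $1\le l\le r$, are pairwise distinct.
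\end{claim}

\begin{proof}
As $\Gamma$ is a group, it is enough to consider an equality
$$\frac{y}{t_j-c_l}+h=\frac1{t_{j'}-c_{l'}},$$
with $y$ and $h$ as in \eqref{shape}. Because $Q_i(c_l)\ne0$, the elements $t_j-c_l$ are pairwise non-associate primes of $R$. Moreover, $y$ is a unit of $R$. Comparing poles gives $(j',l')=(j,l)$, and then $y\equiv1\pmod{t_j-c_l}$.

So $y$ becomes $1$ when we substitute $t_j=c_l$. The polynomials $k_i$ and $Q_i(t_{j''})$, for $j''\ne j$, are irreducible and pairwise non-associate. Therefore, $e_{ij''}=0$ for all $i$ and all $j''\ne j$. The exponent of $k_i$ is then $e_{ij}$, which must also vanish. Hence $y=1$, and so $h=0$.
\end{proof}

The group $\Gamma$ is solvable and, hence, amenable. By F{\o}lner's criterion \cite{Fol}, there is a finite non-empty set $\Phi\subset\Gamma$ such that $\Phi'=\bigcup_{i,j}\Phi\beta_{ij}$ satisfies $n|\Phi'|<(n+1)|\Phi|$. Consider the linear map
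$$\mathbb F_2^{\,\Phi\times\{0,\dots,n\}}\longrightarrow\mathbb F_2^{\,\Phi'\times\{1,\dots,n\}}$$
that sends the basis vector $[\beta,j]$ to $\sum_{i=1}^n[\beta\beta_{ij},i]$. Its source has larger dimension than its target, so it has a non-zero kernel. Thus there is a non-empty set $A\subseteq\Phi\times\{0,\dots,n\}$ such that, for each $i$, every element of $\Gamma$ occurs an even number of times among the products $\beta\beta_{ij}$ with $(\beta,j)\in A$.

Now specialize the variables to rational numbers so that $k_i\ne0$, $t_j\ne c_l$, and the finitely many elements $\beta(\tau_j(c_l))$ with $(\beta,j)\in A$ remain distinct. This is possible by Claim \ref{distinct}. Each $\beta\tau_j$ becomes an element of $\PGL_2(\Q)$. In the divisor
$$\sum_{(\beta,j)\in A}\beta\tau_j(Z),$$
the images of each $x_i$ cancel modulo $2$, by \eqref{orbit} and the choice of $A$. What remains is a sum of $r|A|>0$ distinct rational points.
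\end{proof}

Applying Proposition \ref{criterion} with $d=1$ to the maps given by Proposition \ref{quadratic}, we obtain the following statement, which will be used in Section \ref{sec5}.

\begin{corollary}\label{corquadratic}
Let $\E/\Q(t)$ be an elliptic curve whose bad places have degree at most $2$, and which has a multiplicative place of degree $1$. Then $N_\eta(\E,H)\gg H^2$ for both $\eta=1$ and $\eta=-1$.
\end{corollary}

\section{Case of a place of degree $3$}\label{sec4}

The points with a given cubic residue field form infinitely many affine orbits, so the argument of Section \ref{sec3} does not apply to them. We use a map of degree $2$ instead.

Here is an outline. We look for a double cover of $\PP^1$ of genus $0$ in which the cubic point splits into two cubic points. Each of the two is a M\"obius image of the original point, so both can be cancelled by maps of degree $1$. The quadratic point must split as well, since it would otherwise give a point of degree $4$. We also need one rational point to split, so that a rational point survives. Thus we need a monic quadratic polynomial $u$, with distinct roots, that is a square modulo a given quintic $g$.

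Such polynomials arise from divisor classes that are divisible by $2$ on a quadratic twist of the curve $y^2=g(t)$, because the $2$-descent map is trivial on these classes (see \cite[Chapter 6]{CF}). Our polynomial $u$ corresponds to a class $4(P-\infty)$. We construct it directly, and no theory of Jacobians is needed to check the proof.

\begin{proposition}\label{cubic}
Let $D$ be a sum of distinct closed points of $\PP^1_\Q$, consisting of at least one point of degree $1$, at most one point of degree $2$, and one point of degree $3$. Let $\Sigma$ be a finite set of closed points. Then there are a map $\varphi:\PP^1_\Q\to\PP^1_\Q$ of degree $2$, unramified above $\Sigma$, and elements $\psi_+,\psi_-\in\PGL_2(\Q)$ such that
$$Z=\varphi^*D+\psi_+^*D+\psi_-^*D$$
satisfies the assumptions of Proposition \ref{quadratic}.
\end{proposition}

\begin{proof}
After a change of coordinate we may assume that $\infty$ is a point of $D$. Let $C(t)=t^3+c_1t^2+c_2t+c_3$ be the minimal polynomial of the cubic point of $D$. Let $Q(t)$ be the monic minimal polynomial of the quadratic point, or $t^2+1$ if there is none. Put $g=CQ$. We enlarge $\Sigma$ so that it contains the points of $D$ and the zeros of $g$. Below, $n$ is a sufficiently large integer, and all limits are taken as $n\to\infty$.

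\begin{claim}\label{conic}
There is a monic quadratic polynomial $u\in\Q[t]$, whose roots are distinct and lie outside $\Sigma$, such that $u(\theta)$ is a non-zero square in $\Q(\theta)$ for every root $\theta$ of $g$.
\end{claim}

\begin{proof}
The polynomial $g_n(z)=g(nz)/g(n)$ satisfies $g_n(1)=1$ and tends coefficientwise to $z^5$. Let $V_n\in\Q[z]$ be the Taylor polynomial of order $3$ at $z=1$ of the square root of $g_n$ that takes the value $1$ there. Then $V_n$ tends to the corresponding Taylor polynomial of $z^{5/2}$, which is
$$V(z)=\frac{5z^3+15z^2-5z+1}{16}.$$
In particular, the coefficient $v_n$ of $z^3$ in $V_n$ tends to $5/16$, so it is non-zero. The sextic $V_n^2-g_n$ has leading coefficient $v_n^2$ and is divisible by $(z-1)^4$. Hence
\begin{equation}\label{taylor}
V_n(z)^2-g_n(z)=v_n^2(z-1)^4u_n(z)
\end{equation}
for a monic quadratic polynomial $u_n\in\Q[z]$. The identity
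$$(5z^3+15z^2-5z+1)^2-256z^5=(z-1)^4(25z^2-6z+1)$$
shows that $u_n$ tends to $z^2-\frac6{25}z+\frac1{25}$, whose roots are $(3\pm4\sqrt{-1})/25$. Put
$$u(t)=n^2u_n(t/n)\qquad\text{and}\qquad R_n(z)=\frac{V_n(z)}{v_n(z-1)^2}.$$
The roots of $u$ are asymptotic to $n(3\pm4\sqrt{-1})/25$, so they are distinct and lie outside $\Sigma$. If $g(\theta)=0$, then $g_n(\theta/n)=0$, and \eqref{taylor} gives $u(\theta)=(nR_n(\theta/n))^2$. This number is non-zero because $\theta$ lies in $\Sigma$.
\end{proof}

We keep the polynomial $u$ and the function $R_n$ from this proof. Let $Y(t)=\alpha t^2+\beta t+\gamma\in\Q[t]$ be the polynomial such that $Y(\theta)=nR_n(\theta/n)$ for the three roots $\theta$ of $C$.

\begin{claim}\label{limits}
We have $n\alpha\to8/5$ and $\beta\to-3/5$.
\end{claim}

\begin{proof}
The polynomial $Y(nz)/n=n\alpha z^2+\beta z+\gamma/n$ interpolates $R_n$ at the three points $\theta/n$, which tend to $0$. On the disc $|z|\le1/2$ the functions $R_n$ converge uniformly to
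$$\frac{5z^3+15z^2-5z+1}{5(z-1)^2}=\frac15-\frac35z+\frac85z^2+\cdots.$$
By Cauchy's formula for divided differences, the interpolating polynomial tends to the Taylor polynomial of order $2$ of this limit at $0$.
\end{proof}

Let $X/\Q$ be the smooth projective conic with affine equation $y^2=u(t)$. Since $u$ is monic, $X$ has two rational points $\infty_+$ and $\infty_-$ at infinity, at which $y/t$ is equal to $1$ and $-1$, respectively. We may therefore identify $X$ with $\PP^1_\Q$. Let $\varphi:X\to\PP^1_\Q$ be the function $t$. It has degree $2$, and it is unramified above $\Sigma$ by Claim \ref{conic}.

By Claim \ref{limits} we have $\alpha\ne0$. The quartic $Y^2-u$ vanishes at the roots of $C$, so
$$Y(t)^2-u(t)=\alpha^2C(t)(t-\ell)$$
for some $\ell\in\Q$. Comparing the coefficients of $t^3$ gives $\ell=c_1-2\beta/\alpha$. Define functions on $X$ by
\begin{equation}\label{psi}
\psi_\pm=t+\frac{\pm y-Y(t)}{\alpha(t-\ell)}=\frac{\pm y-(\alpha\ell+\beta)t-\gamma}{\alpha(t-\ell)}.
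\end{equation}
The numerator and the denominator of the last expression define two distinct lines through the rational point $(\ell,\pm Y(\ell))$ of $X$. So $\psi_\pm$ is a projection from a point of the conic, and it is an isomorphism from $X$ to $\PP^1_\Q$.

We now check the assumptions of Proposition \ref{quadratic}. Let $x$ be the cubic point of $D$ and let $\theta$ be a root of $C$. Then $\varphi^*x=x_++x_-$, where $x_\pm$ is the closed point of $X$ determined by $(\theta,\pm Y(\theta))$. The first expression in \eqref{psi} shows that $\psi_\pm(\theta,\pm Y(\theta))=\theta$, so $\psi_\pm^*x=x_\pm$. Therefore,
$$\varphi^*x+\psi_+^*x+\psi_-^*x\equiv0.$$
By Claim \ref{conic}, the quadratic point of $D$, if there is one, pulls back under $\varphi$ to two points of degree $2$. A rational point pulls back under $\varphi$ to points of degree at most $2$, and $\psi_\pm$ preserve degrees. Hence every point with odd coefficient in $Z$ has degree at most $2$.

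Finally, the rational point $\infty_+$ has coefficient $1$ in $\varphi^*D$. The second expression in \eqref{psi} gives
$$\psi_\pm(\infty_+)=\frac{\pm1-\alpha\ell-\beta}{\alpha}=\frac{\beta\pm1}{\alpha}-c_1.$$
By Claim \ref{limits}, these two rational numbers are asymptotic to $n/4$ and $-n$. For large $n$, neither is a point of $D$. So $\infty_+$ does not occur in $\psi_\pm^*D$, and its coefficient in $Z$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcubic}]
Apply Proposition \ref{cubic} to $D=D_\E$, taking for $\Sigma$ the set of bad places of $\E$. Then apply Proposition \ref{quadratic} to the resulting divisor $Z$, to obtain $\gamma_1,\dots,\gamma_m$. Consider the $3m$ maps
$$\varphi\circ\gamma_i,\qquad\psi_+\circ\gamma_i,\qquad\psi_-\circ\gamma_i\qquad(1\le i\le m).$$
They have degree at most $2$ and are unramified above the bad places. The bad places have degree at most $3$, so the points above them have degree at most $6$. The sum of the pullbacks of $D_\E$ under these maps is $\sum_i\gamma_i^*Z$, which is linear. Proposition \ref{criterion} with $d=2$ now gives $N_\eta(\E,H)\gg H$.
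\end{proof}

\begin{example}\label{ex7}
For the divisor $D$ of $M_7$, there are maps with small coefficients that satisfy the conclusion of Proposition \ref{cubic}. Put $F(a,b)=a^3-8a^2b+5ab^2+b^3$ and
$$\varphi(s)=\frac{10s-1}{(s-3)(s-5)},\qquad\psi_+(s)=s,\qquad\psi_-(s)=\frac{s+142}{10s-1}.$$
The cubic points cancel because of the identity
$$1421\cdot F\big(10s-1,(s-3)(s-5)\big)=F(s,1)\cdot F(s+142,10s-1).$$
Modulo $2$, the divisor $Z$ is the sum of the rational points $0$, $1$, $3$, $5$, $-142$, $143/9$ and the quadratic point $s^2-18s+16=0$.
\end{example}

\section{Elliptic curves with prescribed torsion}\label{sec5}

The fifteen groups of \cite[Theorem (8)]{Maz} are
$$\Z/N\Z\ \ (1\le N\le10\text{ or }N=12)\qquad\text{and}\qquad\Z/2\Z\oplus\Z/2N\Z\ \ (1\le N\le4),$$
and each of them occurs over $\Q$. We first attach to each such group $G$ an elliptic curve $\E_G/\Q(t)$ with $\E_G(\Q(t))_{\rm tors}\cong G$. We use two standard facts about reduction in residue characteristic $0$ (see \cite[Proposition VII.3.1]{Sil}). The torsion subgroup injects into every good fiber. It also injects into the component group of every additive fiber, and that group has order at most $4$.

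When $|G|\le4$ we take the following curves.
$$\begin{array}{c|c|c|c}
G&\E_G&\text{discriminant}&\text{type at }\infty\\ \hline
0&y^2+xy=x^3+t&-t(1+432t)&\mathrm{II}^*\\
\Z/2\Z&y^2=x^3+x^2+tx&16t^2(1-4t)&\mathrm{III}^*\\
\Z/3\Z&y^2+xy+ty=x^3&t^3(1-27t)&\mathrm{IV}^*\\
\Z/4\Z&y^2+xy-ty=x^3-tx^2&t^4(1+16t)&\mathrm{I}_1^*\\
\Z/2\Z\oplus\Z/2\Z&y^2=x(x-1)(x-t)&16t^2(t-1)^2&\mathrm{I}_2^*
\end{array}$$
In each row the two finite bad places are rational and multiplicative. The curve has a rational subgroup isomorphic to $G$, and the component group at $\infty$ has order $|G|$. So its torsion subgroup is exactly $G$.

When $|G|>4$ we take for $\E_G$ the universal curve over the corresponding modular curve of genus $0$; equations are given by Kubert \cite[Table 3]{Kub}. Some rational fiber has torsion subgroup exactly $G$, so the same is true of $\E_G$. There are no additive places, because $|G|>4$. The multiplicative places are the cusps, and the number of cusps of each degree is as follows.
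$$\begin{array}{c|ccc}
G&\text{degree }1&\text{degree }2&\text{degree }3\\ \hline
\Z/5\Z&2&1&0\\
\Z/6\Z&4&0&0\\
\Z/7\Z&3&0&1\\
\Z/8\Z&4&1&0\\
\Z/9\Z&3&1&1\\
\Z/10\Z&4&2&0\\
\Z/12\Z&4&3&0\\
\Z/2\Z\oplus\Z/4\Z&4&0&0\\
\Z/2\Z\oplus\Z/6\Z&6&0&0\\
\Z/2\Z\oplus\Z/8\Z&4&3&0
\end{array}$$
In the two rows with a cubic cusp, $\E_G$ is the curve $y^2+(1-c)xy-by=x^3-bx^2$, where
$$\begin{array}{lll}
c=t(t-1),&b=tc,&\Delta=t^7(t-1)^7(t^3-8t^2+5t+1),\\[2pt]
c=t^2(t-1),&b=(t^2-t+1)c,&\Delta=t^9(t-1)^9(t^2-t+1)^3(t^3-6t^2+3t+1),
\end{array}$$
for $G=\Z/7\Z$ and $G=\Z/9\Z$, respectively. The types at $\infty$ are $\mathrm I_7$ and $\mathrm I_9$.

\begin{proof}[Proof of Theorem \ref{thmtorsion}]
The curve $\E=\E_G$ has a multiplicative place, so its $j$-invariant is not constant. It is therefore enough to find infinitely many $s\in\PP^1(\Q)$ with $w(\E_s)=\eta$ and $\E_s(\Q)_{\rm tors}\cong G$.

Suppose first that $G$ is $\Z/7\Z$ or $\Z/9\Z$. Theorem \ref{thmcubic} applies to $\E$ and gives infinitely many fibers with root number $\eta$. No group in Mazur's list properly contains $G$, so all of these fibers have torsion subgroup $G$.

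For the other thirteen groups, Corollary \ref{corquadratic} gives $N_\eta(\E,H)\gg H^2$. By Mazur's theorem, every rational torsion point of a good fiber is killed by $2520$. The scheme $\E[2520]$ is finite and \'etale over the locus of good reduction, and its components of degree $1$ are the $|G|$ torsion sections. If $\E_s(\Q)_{\rm tors}$ is larger than $G$, then $s$ is the image of a rational point on one of the remaining components. Such points $s$ form a thin set, and a thin subset of $\PP^1(\Q)$ has $o(H^2)$ points of height at most $H$ (see \cite[Section 9.7]{Ser}). Hence infinitely many of the fibers with root number $\eta$ have torsion subgroup $G$.
\end{proof}

\end{document}
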